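# Stable Discrete Light Bullets of Arbitrary Width in Arrays of Passively Mode-Locked Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove that a ring of evanescently coupled, passively mode-locked lasers supports nonlinearly stable discrete light bullets (dLBs) with any prescribed number $M$ of adjacent lasing elements. We treat the full coupled Haus equations, without factorizing the field and without assuming that a single laser has a stable pulse. The proof applies for a large saturation ratio, weak coupling, a broad filter and small linewidth enhancement factors. Stability is obtained on the upper half of the admissible gain interval. The pulses forming a dLB are not simultaneous: the delay of the $j$th one is asymptotically proportional to $-\ln\sin[\pi j/(M+1)]$. The internal oscillations are damped at second order in the coupling, with rates that we find explicitly. For arbitrary laser parameters admitting a stable pulse, we also derive a criterion for the synchronization of two elements and show that three or more generically cannot be synchronous at weak coupling.

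## I. Introduction

Lattices of nonlinear optical elements can confine light to a few sites [1]. If the field is also localized along the propagation direction, one speaks of *discrete light bullets* (dLBs). They were observed in waveguide arrays [2] and predicted in arrays of driven Kerr resonators [3]. Passively mode-locked lasers [4] provide another setting, since in long cavities their pulses become localized states on a stable dark background [5,6].

Seidel, Perego, Javaloyes and Gurevich [7] found dLBs numerically in a ring of coupled Haus equations. Their bifurcation analysis used a reduced model, the discrete Rosanov equation, in which all pulses have the same shape and timing. Their simulations of the full model showed coexisting dLBs of several widths, and at weak coupling the constituent pulses were displaced in time. Earlier, Puzyrev *et al.* [8] derived first-order equations for the relative phase and timing of two coupled lasers, with numerically computed coefficients. Rigorous results on localized states are available for lattices of ordinary differential equations [9,10], whose elements have no pulse timing. We know of no proof that the model of Ref. [7] has stable dLBs, and of no formula for the displacements.

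In this paper we supply both, for every width. First, we construct a stable pulse of a single laser. An easily saturated absorber acts on its leading edge like the Brunet–Derrida cutoff on a pulled front [11]. The picture of a long linear region with a small spectral gap is borrowed from that theory [11,12]. Second, we reduce the array to equations for the timings and phases. These are neutrally stable at first order in the coupling, so we carry the reduction to second order.

## II. Model

The ring of $N\ge3$ lasers is governed by [7]

$$\partial_\sigma E_j=\Big\{\sqrt\kappa\Big[1+\tfrac{1-i\alpha}{2}G_j-\tfrac{1-i\beta}{2}Q_j\Big]-1+\tfrac{1}{2\gamma^2}\partial_z^2\Big\}E_j+ic(E_{j-1}+E_{j+1}),\tag{1}$$

$$\partial_zG_j=\Gamma G_0-G_j(\Gamma+|E_j|^2),\qquad \partial_zQ_j=Q_0-Q_j(1+s|E_j|^2).\tag{2}$$

Here $\sigma$ and $z$ are the slow and fast times, and $\kappa\in(0,1)$ is the round-trip transmission. Further, $\gamma$ is the filter bandwidth, $\alpha,\beta$ are the linewidth enhancement factors, $s$ is the saturation ratio and $c>0$ is the coupling. We take $0<\Gamma\le1$, so that the gain recovers no faster than the absorber. In the long-cavity limit, $z\in\mathbb R$ and $(G_j,Q_j)\to(G_0,Q_0)$ as $z\to-\infty$.

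Let $G_{\min}=2/\sqrt\kappa-2$. Amplification requires $G_0>G_{\min}$, while the dark state is stable for $G_0<G_{\rm th}=G_{\min}+Q_0$. In this interval we set

$$g_0=\tfrac{\sqrt\kappa}{2}(G_0-G_{\min}),\quad a=\frac{G_0}{G_0-G_{\min}}>1,\quad q=\frac{Q_0}{G_0-G_{\min}}>1,\quad \rho=\frac1{\gamma\sqrt{2g_0}},\quad\varepsilon=\frac c{g_0}.$$

The upper half of the interval is $1<q\le2$. With $t=g_0\sigma$, $x=z/\rho$, $u_j=\sqrt\rho\,E_j$, and the carriers normalized to $G_0$ and $Q_0$, Eq. (1) becomes

$$\partial_tu_j=\partial_x^2u_j+\big[(1-i\alpha)aG_j-(1-i\beta)qQ_j+1-a\big]u_j+i\varepsilon(u_{j-1}+u_{j+1}).\tag{3}$$

Writing $P_j(x)=\int_{-\infty}^x|u_j|^2$, Eq. (2) gives

$$1-G_j(x)=\int_{-\infty}^x|u_j(y)|^2e^{-\rho\Gamma(x-y)-P_j(x)+P_j(y)}dy.\tag{4}$$

The same formula holds for $Q_j$ after replacing $\Gamma$ by $1$ and $|u_j|^2$ by $s|u_j|^2$. The nonlinearity is therefore smooth on $L^2$, with locally bounded derivatives uniformly in $\rho\ge0$. At $\rho=\alpha=\beta=0$, the slow-absorber limit of New [13], the bracket in Eq. (3) equals $f(P_j)$, where

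$$f(P)=1-a(1-e^{-P})-qe^{-sP}.$$

A dLB is a solution $u_j=e^{i\omega t}U_j(x-Vt)$ with $U_j\in H^2(\mathbb R)$. We call it *stable* if every solution starting $H^1$-close to it stays close and converges exponentially to a shifted and phase-rotated copy. For this it suffices that zero be a double semisimple eigenvalue of the linearization and that the remaining spectrum lie strictly to the left of the imaginary axis [14].

## III. Results

***Multistability of dLBs.*** Consider lasing sites $j=1,\dots,M$. Sums over $k$ run over the neighbors of $j$ within this block. Put $n=M+1$ and $\eta=\pi/n$. The linear supermodes of the block and their frequency differences are

$$S^{(m)}_j=\sqrt{2/n}\,\sin(mj\eta),\qquad\Lambda_m=2\cos\eta-2\cos m\eta .$$

With $S=S^{(1)}$ and $\tau_{jk}=S_k/S_j$, define

$$h_j=\sum_k\tau_{jk}\ln\tau_{jk},\qquad(Bv)_j=\sum_kv_k\ln\tau_{jk},\qquad(Tv)_j=\sum_k\tau_{jk}(v_k-v_j).$$

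Finally, let $X_m=(S_1^{(m)})^2-S_1^2$ and

$$R_m=\Lambda_m^2+|BS^{(m)}|^2-|BS|^2+\sum_j(Th)_j\,(S^{(m)}_j)^2+\frac{8X_m}{q}.\tag{5}$$

**Theorem.** *Fix $N$, $\Gamma$, $a>1$ and $q>1$. Take $s$ sufficiently large, then $\varepsilon>0$ sufficiently small, and then $\rho,|\alpha|,|\beta|$ sufficiently small. The following holds for every $M=1,\dots,N-2$, with $o(1)$ referring to this iterated limit.*

*(i) There are dLBs close to $e^{i\theta_j}U(x-\xi_j)$ for $1\le j\le M$ and close to zero on the other sites. Here $U$ is a pulse of the single laser, the phases are either $\theta_j=0$ or $\theta_j=\pi j$, and*

$$\xi_j=-\ln\sin\frac{\pi j}{M+1}+o(1).\tag{6}$$

*(ii) Besides the double zero, each dLB has $M-1$ pairs of small eigenvalues,*

$$\operatorname{Im}\lambda_m=\pm\varepsilon\,[\Lambda_m+o(1)],\qquad\operatorname{Re}\lambda_m=-\tfrac14\varepsilon^2[R_m+o(1)],\qquad m=2,\dots,M.\tag{7}$$

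*It is stable if all $R_m>0$, and linearly unstable if some $R_m<0$.*

*(iii) If $G_{\min}+Q_0/2\le G_0<G_{\rm th}$, then all $R_m>0$ for every $M$. Counting positions on the ring, $N(2N-5)$ stable dLBs coexist.*

The proof occupies the next six steps. Until the last of them we set $\rho=\alpha=\beta=0$. Constants $C$, including those implied by $O(\cdot)$ and $\asymp$ in estimates involving $L$ below, are independent of $s$. Norms and brackets refer to $L^2(\mathbb R)$.

***Pulse of a single laser.*** A pulse $U(x+2\nu t)$ solves

$$U''-2\nu U'+f(P)U=0,\qquad P'=U^2 .$$

For large $s$, the function $f$ has a single maximum and two zeros $P_-<P_+$, and $P_+$ stays away from $0$. For $\nu\in[\frac12,1]$ we follow the positive branch of the unstable manifold of the origin. On it $U\sim e^{r_0x}$ at $-\infty$, with $r_0=\nu+\sqrt{\nu^2+q-1}>2\nu$.

Let $\mathcal A$ be the set of $\nu$ for which $U$ has a zero. Let $\mathcal B$ be the set for which $U'>0$ and $P>P_+$ at some point before any zero. Both sets are open. They are disjoint, because in the second case $U$ keeps increasing. Since $f<1$, the function $e^{-x}U$ is convex and increasing at $\nu=1$, so $1\in\mathcal B$.

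Suppose $\nu\notin\mathcal A$. The function $W=U'/U$ obeys

$$W'=-W^2+2\nu W-f.\tag{8}$$

It does not blow up, so $|W|\le C$ and $P'=\int_{-\infty}^x2WU^2\le CP$. Also $P$ passes $P_-$, as $U$ increases until then.

It passes $P_+$ as well. Otherwise $e^{-2\nu x}U'$ would eventually be nonincreasing and negative, forcing a zero of $U$. Thus $P$ lies in $[s^{-1/2},s^{-1/4}]$ on an interval of length at least $C^{-1}\ln s$, where $f=1-o(1)$. Sturm comparison for the positive function $e^{-\nu x}U$ gives $\nu=1-o(1)$.

In particular $\frac12\in\mathcal A$, so some $\nu$ belongs to neither set. We fix such a value. Beyond a point where $P>P_+$, the term $-f$ has a positive lower bound. By Eq. (8), $W$ then stays below a negative constant, since otherwise it would become positive. Hence $U$ is a positive, exponentially localized pulse with $f(P(\infty))<0$.

We rescale $x,t,u$, keeping $P$ fixed, so that the velocity is exactly $-2$ and Eq. (8) holds with $\nu=1$. This divides $f$ and $\varepsilon$ by $\nu^2=1-o(1)$. We write the rescaled $f$ as $1+\delta-K$, with $\delta=\nu^{-2}-1$ and $K>0$, and define

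$$\phi=e^{-x}U/\|e^{-x}U\|,\qquad\phi''=(K-\delta)\phi,\qquad\phi'/\phi=W-1 .$$

Equation (8) gives $(\phi^2W')'=-\phi^2f_x$. The function $\phi^2W'$ vanishes at both ends, and $f_x$ changes sign once, from positive to negative. Therefore $W'<0$, which means

$$K<\delta+(W-1)^2 .$$

Choose the origin by $sP(0)=1$ and define $L$ by $W(L)=\frac12$. At the point where $W=1$ we have $K<\delta\to0$, so $sP\to\infty$ there. Since $P'\le CP$, this point and $L$ both tend to $+\infty$. The last inequality also gives $W(0)\ge\frac32$ and $P(L)\le C$. In particular, $\phi$ decays at a rate at least $\frac12$ outside $[0,L]$.

For $x\le L$ we have $P'\ge P$, so $e^x/s\le P\le Ce^{x-L}$ on $[0,L]$. Let $D(x)$ be the distance from $x$ to $\mathbb R\setminus[0,L]$. Then, on the whole line,

$$K+P|f_P|+P^2|f_{PP}|+|f_x|\le Ce^{-D}.\tag{9}$$

Since $\delta$ is the ground-state energy of $-\partial_x^2+K$, a sine trial function on $[L/8,7L/8]$ gives $\sqrt\delta\,L/2\le3\pi/4$. Now use

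$$\phi(x)=\phi(0)\cos\sqrt\delta x+\phi'(0)\frac{\sin\sqrt\delta x}{\sqrt\delta}+\int_0^x\frac{\sin\sqrt\delta(x-y)}{\sqrt\delta}K\phi\,dy .$$

Positivity of the integral and Gronwall's inequality give $\phi\asymp(1+x)\phi(0)$ on $[0,L/2]$. Arguing likewise from $x=L$ and normalizing, we find $\phi\asymp L^{-3/2}(1+D)$ and $\phi'=O(L^{-3/2})$ on $[0,L]$. Consequently, with $x_0=L/2$,

$$\|\phi'\|=O(L^{-1}),\qquad\|\phi''\|+\|e^{-D/2}\phi\|=O(L^{-3/2}),\qquad W'(x_0)=O(L^{-2}).\tag{10}$$

***Stability of the pulse.*** Write $u=U(1+w/\phi)$. The linearization is $\mathcal Lw=\mathcal L_+\operatorname{Re}w+i\mathcal L_-\operatorname{Im}w$, where $\mathcal L_-=\partial_x^2+\delta-K$ and $\mathcal L_+=\mathcal L_-+\mathcal N$. The integral operator $\mathcal N$ has the kernel

$$\mathcal N(x,y)=2f_P(x)U(x)U(y)e^{y-x}=O(e^{-D(x)}e^{y-x}),\qquad y<x.\tag{11}$$

The neutral modes are $\phi$ for $\mathcal L_-$ and $\psi=W\phi=\phi+\phi'$ for $\mathcal L_+$.

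To find the adjoint mode, let $\zeta$ solve the Volterra equation

$$\zeta(x)=\zeta(\infty)+\int_x^\infty(1-e^{2(x-y)})|W'|\zeta\,dy,\qquad\zeta(x_0)=W(x_0).$$

Since $\int|W'|\le C$, we have $\zeta\asymp1$ and $|\zeta'|\le C$. Moreover $\zeta''-2\zeta'+2W'\zeta=0$. Together with the derivative of Eq. (8), this gives

$$W\zeta'-W'\zeta=-\int_x^\infty e^{2(x-y)}f_x\zeta\,dy=O(e^{-D}).\tag{12}$$

Multiplied by $2\phi$, the first equality states that $\mathcal L_+^\dagger\chi=0$ for $\chi=\zeta\phi$. Integrating $(\zeta/W)'$ from $x_0$ shows that $\zeta-W$ and its derivative are $O(e^{-D})$. Hence

$$\|\chi-\psi\|_{H^1}=O(L^{-3/2}).\tag{13}$$

We next derive an energy estimate for complex $w\in H^2$. For $x<x_0$ put $\Phi=\psi$ and $\varpi=\zeta/W$. For $x>x_0$ put $\Phi=W(x_0)\phi$ and $\varpi=1$. Then $\Phi\asymp\phi$ and $\varpi\asymp1$. Define

$$b=\frac w\Phi,\quad\mathcal E=\int\phi^2|b'|^2,\quad r(x)=\int_{-\infty}^x\frac{U^2w}\phi,\quad J(x)=\int_{-\infty}^xe^{2(y-x)}|w|^2dy .$$

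The Cauchy–Schwarz inequality gives $(\phi/U)^2|r|^2\le PJ$.

For $x<x_0$, the relation $\mathcal L_+\psi=0$ yields

$$2\operatorname{Re}(\bar b\,\mathcal L_+w)=\mathcal L_+(\psi|b|^2)-2\psi|b'|^2-\int_{-\infty}^x\mathcal N(x,y)\psi(y)|b(x)-b(y)|^2dy .$$

We multiply by $\chi/2$ and integrate over $x<x_0$. By $\mathcal L_+^\dagger\chi=0$ and Eqs. (9) and (12), the first term gives $\psi^2\operatorname{Re}(\bar bb')$ at $x_0$, up to $Ce^{-L/2}(\|w\|^2+|w(x_0)|^2)$. In the last term, the absorber part of $f_P$ is positive and contributes with a favorable sign. The gain part contributes at most $C\int_{-\infty}^{x_0}P(|w|^2+J)\le Ce^{-L/2}\|w\|^2$.

For $x>x_0$, the local part of $\operatorname{Re}\int\bar w\mathcal L_+w$ equals $-\int\Phi^2|b'|^2-\Phi^2\operatorname{Re}(\bar bb')|_{x_0^+}$. The nonlocal part is $\int f_P(\phi/U)^2(|r|^2)'$. Its absorber contribution is $O(e^{-L/2})\|w\|^2$, because $sP\ge e^{L/2}$. In its gain contribution the weight $e^{-P}(\phi/U)^2$ is decreasing. Integration by parts therefore bounds it above by $CP(x_0)J(x_0)\le Ce^{-L/2}\|w\|^2$.

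The two boundary terms at $x_0$ add up to $-(W'/W)|w|^2$. By Eq. (10),

$$\operatorname{Re}\langle\varpi w,\mathcal L_+w\rangle\le-C^{-1}\mathcal E+CL^{-2}|w(x_0)|^2+Ce^{-L/2}\|w\|^2.\tag{14}$$

For $x\le x_0$, the shape of $\phi$ gives $\int_{-\infty}^x\phi^2(1+D)^{-2}\le C\phi^2/(1+D)$, and similarly on the right. Integration by parts and Cauchy–Schwarz then yield the Hardy inequality

$$\int\phi^2|b-b(x_0)|^2(1+D)^{-2}\le C\mathcal E .$$

If $\langle\chi,w\rangle=0$, it follows that $|b(x_0)|^2\le CL^2\mathcal E$, since $\langle\chi,\Phi\rangle\asymp1$. Thus

$$\|w\|^2\le CL^2\mathcal E,\qquad|w(x_0)|^2\le CL\mathcal E,\qquad\|e^{-D/2}w\|^2\le C\mathcal E .$$

For large $L$, the right side of Eq. (14) is then at most $-C^{-1}\mathcal E$. The same argument applies to $\mathcal L_-$, with $\phi$ in place of $\Phi$ and $\chi$, and with no error terms. Introduce

$$\Pi w=\frac{\langle\chi,\operatorname{Re}w\rangle}{\langle\chi,\psi\rangle}+i\langle\phi,\operatorname{Im}w\rangle .$$

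We have shown that the only eigenvalue of $\mathcal L_\pm$ in $\operatorname{Re}\lambda\ge0$ is a simple zero, and that

$$\Pi w=0\quad\Longrightarrow\quad\|w\|\le CL^2\|\mathcal Lw\|,\quad\|e^{-D/2}w\|\le CL\|\mathcal Lw\|.\tag{15}$$

The spectral statement also holds for perturbations of $u$ in unweighted $L^2$. There the nonlocal term is compact, so the essential spectrum lies in $\operatorname{Re}\lambda\le\max\{f(0),f(P(\infty))\}<0$. For $\operatorname{Re}\lambda\ge0$, the spatial exponents $1\pm\sqrt{1-f(0)+\lambda}$ at $-\infty$ have real parts above $2$ and below $0$. Generalized eigenfunctions, and responses to sources of size $O(U)$, are therefore $O(e^{2x})$ at $-\infty$ and correspond to $w\in H^2$. The pulse is thus stable.

***Effective equations for timings and phases.*** At $\varepsilon=0$, the states with $M$ copies of $U$ form a $2M$-dimensional manifold of equilibria in the comoving frame. Its normal spectrum is strictly stable. We apply the center manifold theorem with parameters [15], the parameters being $\varepsilon$ and the corrections to the frequency and velocity of the frame. It gives a locally invariant manifold, of any finite smoothness, which contains all nearby dLBs and carries all their small eigenvalues.

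On the lasing sites we write

$$\frac{e^{-x}u_j}{\|e^{-x}U\|}=A_j\,(\phi+w_j)(x-\xi_j),\qquad A_j=e^{-\xi_j+i\theta_j},\qquad\Pi w_j=0 .$$

The last condition is continuous in $u_j\in L^2$, because $e^{-x}\phi\in L^2$. Set

$$Z_j=\dot A_j/A_j,\qquad b_{jk}=iA_k/A_j,\qquad\ell_{jk}=\ln|A_k/A_j|,\qquad F_j=\sum_kb_{jk}.$$

Up to cubic terms and the influence of the dark sites,

$$\dot w_j+Z_j(\phi+w_j)+\operatorname{Re}Z_j\,(\phi+w_j)'=\mathcal Lw_j+\mathcal Q(w_j)+\varepsilon\sum_kb_{jk}(\phi+w_k)(\cdot+\ell_{jk}),\tag{16}$$

where $\mathcal Q$ is the quadratic part of the nonlinearity. For fixed $s$ we expand $Z_j=\varepsilon Z_j^{(1)}+\varepsilon^2Z_j^{(2)}+\dots$ and $w_j=\varepsilon w_j^{(1)}+\dots$. We then estimate the coefficients for large $L$, locally uniformly in $(\xi,\theta)$.

By Eq. (10), $\phi(\cdot+\ell)=\phi+\ell\phi'+O(L^{-3/2})$ in $L^2$. The first order of Eq. (16) therefore gives

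$$Z_j^{(1)}=F_j+O(L^{-3/2}),\qquad\mathcal Lw_j^{(1)}=-4p_j\phi'+O(L^{-3/2}),\qquad4p_j=\sum_k(\ell_{jk}b_{jk}-\operatorname{Re}b_{jk}).\tag{17}$$

We have $\mathcal L_-(x\phi)=2\phi'$. By Eqs. (10) and (11), also $\mathcal L_+(x\psi)=2\psi'+[\mathcal N,x]\psi=2\phi'+O(L^{-3/2})$. Hence

$$w_j^{(1)}=-2\operatorname{Re}p_j\,(x-x_+)\psi-2i\operatorname{Im}p_j\,(x-x_-)\phi+\tilde w_j,$$

where $x_\pm=O(L)$ are chosen so that $\Pi$ annihilates the two explicit terms. Applying Eq. (15) to $\tilde w_j$ and using $\langle\phi',x\phi\rangle=-\frac12$, we get

$$\|w^{(1)}_j\|=O(L),\qquad\|e^{-D/2}w^{(1)}_j\|=O(L^{-1/2}),\qquad\langle\phi',w^{(1)}_j\rangle=p_j+O(L^{-1/2}).$$

There are three contributions at second order.

First, the quadratic term is

$$\mathcal Q(w)=2f_Pw\operatorname{Re}r+f_PU^2J/\phi+2f_{PP}\phi(\operatorname{Re}r)^2 .$$

By Eq. (9) and $(\phi/U)^2|r|^2\le PJ$, we have $|\Pi\mathcal Q(w^{(1)}_j)|\le C\|e^{-D/2}w^{(1)}_j\|^2=O(L^{-1})$.

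Second, Eq. (13) and $\Pi w_j^{(1)}=0$ give $\langle\phi,w_j^{(1)}\rangle=-\operatorname{Re}p_j+O(L^{-1/2})$. Moving shifts and derivatives onto $\phi$ and $\chi$, we find, with the same error and for any complex constant $b$,

$$\Pi\big[b\,w_j^{(1)}(\cdot+\ell)\big]=-\ell bp_j-i(\operatorname{Im}b)\bar p_j,\qquad\Pi\,\partial_xw_j^{(1)}=-p_j .$$

Third, each of the two dark neighbors carries a weak copy of the adjacent pulse. In the variables of that pulse, the copy is $\varepsilon w_d$ with $(1-f(0)-\partial_x^2)w_d=i\phi$. Thus $w_d=i\phi/q+o(1)$, and its back action is $\Pi(iw_d)=-1/q+o(1)$.

Projecting the second order of Eq. (16) now gives

$$Z_j^{(2)}=\sum_k\big[(\operatorname{Re}b_{jk})p_j-\ell_{jk}b_{jk}p_k+i(\operatorname{Im}b_{jk})(\bar p_j-\bar p_k)\big]-\frac{\delta_{j1}+\delta_{jM}}q+o(1).\tag{18}$$

Derivatives of the shift remainders are controlled by $\|\phi''\|$ and Eq. (13) in the same way. Hence $Z^{(1)}$ converges in $C^2$ and $Z^{(2)}$ in $C^1$, as functions of $(\xi,\theta)$.

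***Timing offsets and damping rates.*** The limiting first-order system is the linear lattice equation $\dot A_j=i\varepsilon\sum_kA_k$. It has the relative equilibrium $A=S$, which is Eq. (6). In the variables $\ln A_j$ its Jacobian there is $i\varepsilon T$. The matrix $T$ is symmetric for the product $(v,v')=\sum_jS_j^2v_jv_j'$. It has the simple eigenvalues $-\Lambda_m$, with normalized eigenvectors $e=S^{(m)}/S$.

For finite $s$, $\operatorname{Re}Z^{(1)}$ is odd and $\operatorname{Im}Z^{(1)}$ is even in $\theta$. The equilibrium therefore persists with $\theta=0$, and its spectrum is symmetric under $\lambda\to-\bar\lambda$. Its nonzero eigenvalues are simple, so they remain *exactly* imaginary at first order in $\varepsilon$.

The implicit function theorem continues the equilibrium to small $\varepsilon$, with adjusted frequency and velocity. The $\varepsilon^2$ coefficients of the eigenvalues depend continuously on $Z^{(1)}\in C^2$ and $Z^{(2)}\in C^1$. It therefore suffices to compute them in the limit $s\to\infty$. The real part of such a coefficient is half the trace of the perturbation of the Jacobian on the plane spanned by $e$ and $ie$.

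We first omit the $1/q$ term. Abbreviate $\tau=\tau_{jk}$, $\ell=\ln\tau_{jk}$ and $\Delta e=e_k-e_j$, and put

$$\hat e_j=\sum_k\tau\ell\,\Delta e,\qquad y^\pm=-\Lambda_me\pm\hat e,\qquad I=\sum_{j,k}S_jS_kh_j\ell\,(\Delta e)^2 .$$

At $A=S$ we have $4p=ih$ and $4Z_j^{(2)}=\sum_k\tau[(\ell-1)h_k+h_j]$. Variations $e$ and $ie$ of $\ln A$ change $4p$ by $iy^+$ and $y^-$, respectively. They change $4Z^{(2)}$ by $Y^+$ and $iY^-$, where

$$Y^\pm_j=\sum_k\tau\big[(\ell h_k\pm h_j)\Delta e+(\pm\ell-1)y^\pm_k+y^\pm_j\big].$$

Exchange $j$ and $k$ in the terms containing $h_k$ and $y_k^\pm$. The part of $(e,Y^\pm)$ containing $h$ becomes $I\pm(he,y^\pm)$, and the rest becomes $-(y^\pm,y^\pm)\mp(he,y^\pm)$. Therefore

$$\tfrac12(e,Y^++Y^-)=I-\Lambda_m^2-(\hat e,\hat e).\tag{19}$$

The displacement of the equilibrium also contributes. The Jacobian of $F$ is similar, through $\operatorname{diag}A$, to $i$ times the adjacency matrix minus $\operatorname{diag}F$. At equilibrium $F_j+\varepsilon Z_j^{(2)}$ is independent of $j$, while $(1,F)=2i\cos\eta+O(\varepsilon^2)$. The resulting perturbation is thus the diagonal matrix $Z^{(2)}-(1,Z^{(2)})$. The same exchange of indices gives

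$$4(e^2-1,Z^{(2)})=(h,h)-(he,he)-2(he,y^+)-I-\sum_{j,k}S_jS_kh_j(\Delta e)^2.\tag{20}$$

We add Eqs. (19) and (20) and use

$$S(\hat e+he)=BS^{(m)},\qquad Sh=BS,\qquad T(e^2)=-2\Lambda_me^2+\sum_k\tau(\Delta e)^2 .$$

The sum is minus the first four terms of Eq. (5). The omitted $1/q$ term enters only Eq. (20) and adds $-8X_m/q$. This proves Eq. (7) for the in-phase dLBs.

The antiphase dLBs follow from the map $u_j\to(-1)^j\bar u_j$, $j=0,\dots,N-1$. For odd $N$ this map reverses the sign of one bond between two dark sites. That bond enters none of the calculations above.

***Sign of the damping rates.*** The replacement $m\to n-m$ leaves every term of Eq. (5) unchanged except $\Lambda_m^2$, which increases with $m$. Thus $R_M=\Lambda_M^2>0$, and it remains to treat $2\le m\le n/2$. In this range $n\ge4$ and

$$X:=X_m=\tfrac2n(\cos^2\eta-\cos^2m\eta)\ge(4\cos^2\eta-1)S_1^2>0 .$$

We use the Becker–Stark inequality [16], in the form $\tan\eta\le\pi n/(n^2-4)$.

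We have $\tau_{j,j\pm1}=(1\pm v_j)\cos\eta$ with $v_j=\tan\eta\cot j\eta\in[-1,1]$. Up to an additive constant, $h_j$ therefore equals

$$\tilde h_j=\cos\eta\sum_\pm(1\pm v_j)\ln(1\pm v_j),\qquad0\le\tilde h_j\le2\ln2\;v_j^2\cos\eta .$$

The bounds hold because the sum is a power series in $v_j^2$ with positive coefficients.

Since $B$ is antisymmetric, $(1,h)=0$, and so $|BS|^2=(h,h)\le(\tilde h,\tilde h)$. The sums $\sum_j\cot^2j\eta=(n-1)(n-2)/3$ and $\sum_j\cos^2j\eta=(n-2)/2$ give

$$|BS|^2\le\tfrac13(2\ln2)^2S_1^2\,(n-2)(n-\tfrac52)\tan^2\eta .$$

Moreover $(n-2)(n-\frac52)\tan^2\eta\le\frac{\pi^2}3(4\cos^2\eta-1)$. For $n=4,5$ this follows by substitution. For $n\ge6$ it follows from $n^2/(n+2)^2\le1-4\pi^2/(3n^2)$. Hence

$$|BS|^2\le(2\pi\ln2/3)^2X<2.11\,X.\tag{21}$$

Next, $\sum_k\tau=2\cos\eta$ and $\sum_k\tau e_k=2e_j\cos m\eta$. Cauchy–Schwarz gives $T(e^2)\ge-nXe^2/\cos\eta$. With the Parseval identity $\sum_j\sin^2(mj\eta)/\sin^2(j\eta)=m(n-m)$, we obtain

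$$\sum_j(Th)_j(S_j^{(m)})^2=(\tilde h,T(e^2))\ge-2\ln2\;nX\Big(2m-1-\frac{2m^2}n\Big)\tan^2\eta .$$

Since $\ln(\tan y/y)$ is convex and increasing, we also have

$$\Lambda_m^2=2nX\tan\tfrac{(m+1)\eta}2\tan\tfrac{(m-1)\eta}2\ge\tfrac12nX(m^2-1)\tan^2\eta .$$

These two terms of Eq. (5) together are at least $-XH\tan^2\eta$, where

$$H=n\big[2(2m-1)\ln2-\tfrac12(m^2-1)\big]-4m^2\ln2 .$$

We have $H\le2.66n-11.09$ for $m=2$, and $H\le2.94n-24.9$ for $m\ge3$. In both cases $\pi^2H<1.85(n^2-8)$, since the corresponding quadratics in $n$ have negative discriminants. As $\tan^2\eta\le\pi^2/(n^2-8)$, combining with Eq. (21) gives

$$R_m\ge(8/q-3.96)\,X>0\qquad\text{for }q\le2 .$$

This proves part (iii). Some restriction on the gain is necessary. For $M=4$, Eq. (5) gives

$$R_2=1-\sqrt5\,\ln\frac{1+\sqrt5}2+\frac4{\sqrt5\,q},$$

which is negative for $q\ge24$.

***Influence of carrier recovery and linewidth enhancement.*** Fix $s$, $\varepsilon$ and one of the dLBs $u^*$ constructed above. We now switch on $(\rho,\alpha,\beta)$. This needs care, because recovery changes the net gain by $O(1)$ far behind the pulse.

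Let $\mathfrak f_j$ be the bracket in Eq. (3), evaluated at $u^*$. As $(\rho,\alpha,\beta)\to0$, it stays bounded and converges locally uniformly to $f(P_j)$, which has negative limits at both ends. Since $\Gamma\le1$, the carrier equations give, for $x>x_1$,

$$\operatorname{Re}\mathfrak f_j(x)\le\max\{1-q,\operatorname{Re}\mathfrak f_j(x_1)\}+qs\int_{x_1}^\infty|u_j^*|^2 .$$

There are therefore $x_1$ and $\mu>0$ such that $\operatorname{Re}\mathfrak f_j\le-\mu$ for $|x|>x_1$ and all small $(\rho,\alpha,\beta)$.

Split the linearization at $u^*$ as $\mathfrak A+\mathfrak K$. The part $\mathfrak K$ consists of the nonlocal terms and a large constant times the indicator function of $[-x_1,x_1]$. The local part then satisfies $\operatorname{Re}\langle w,\mathfrak Aw\rangle\le-\mu\|w\|^2$. Its resolvents $L^2\to H^2$ are bounded and converge strongly, locally uniformly in $\operatorname{Re}\lambda>-\mu$.

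By Eq. (4) and dominated convergence, $\mathfrak K$ converges in norm to a compact operator $H^2\to L^2$. Hence $(\lambda-\mathfrak A)^{-1}\mathfrak K$ converges in norm on $H^2$.

It follows that the linearization, bordered by the unknowns $\omega,V$ and two phase conditions, has a uniformly bounded inverse. The residual of $u^*$ tends to zero in $L^2$, and the second derivative of the nonlinearity is uniformly bounded. The contraction principle thus gives dLBs converging to $u^*$ in $H^2$.

By the operator Rouché theorem [17], the norm convergence also preserves the number of eigenvalues, with multiplicity, inside any fixed contour in $\operatorname{Re}\lambda>-\mu$ that avoids the limiting spectrum. Large eigenvalues are excluded by uniform sectoriality, and the symmetries keep two eigenvalues at zero. This completes the proof. ∎

***Synchronous dLBs at arbitrary parameters.*** Finally, let $s,\rho,\alpha,\beta$ be arbitrary and $q>1$. Here we *assume* that the single laser has a pulse $e^{i\omega t}U(x-Vt)$ satisfying the spectral condition of Sec. II. Let $\omega_g$ and $V_g$ be the derivatives of $\omega$ and $V$ with respect to a real constant $g$ added to the bracket in Eq. (3).

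We use a first-order reduction as in Ref. [8], but the coefficients needed here are exact. A forcing $iU$ produces $(\dot\theta,\dot\xi)=(1,0)$, and a forcing $U$ produces $(\omega_g,V_g)$. The linearization maps $ixU$ to $i(2U'+VU)$, so a forcing $iU'$ produces $(-V/2,0)$.

For two in-phase pulses, the small differences $\Theta=\theta_2-\theta_1$ and $d=\xi_2-\xi_1$ therefore obey, to first order,

$$\dot\Theta=\varepsilon(2\omega_g\Theta-Vd),\qquad\dot d=2\varepsilon V_g\Theta .$$

The antiphase pair corresponds to $\varepsilon\to-\varepsilon$. At weak coupling, both synchronous pairs are thus unstable if $VV_g<0$. If $VV_g>0$ and $\omega_g\ne0$, exactly one is stable, and it is the in-phase pair when $\omega_g<0$.

Now let $3\le M\le N-2$ and $V_g\neq0$. Suppose that a family of dLBs converges, as $\varepsilon\to0$, to $M$ adjacent copies of the pulse with equal timings. With $\Theta_{jk}=\theta_k-\theta_j$, the quantities

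$$\dot\xi_j/\varepsilon=-V_g\sum_k\sin\Theta_{jk},\qquad\dot\theta_j/\varepsilon=\sum_k(\cos\Theta_{jk}-\omega_g\sin\Theta_{jk})$$

must be independent of $j$. The first sums to zero over $j$, so all the sines vanish, by induction from $j=1$. Then $\dot\theta_1/\varepsilon$ is an odd integer and $\dot\theta_2/\varepsilon$ is an even one. No such family exists.

## IV. Conclusion

We proved that the full coupled Haus model has coexisting, nonlinearly stable dLBs of every width $M\le N-2$. The variables $e^{-\xi_j+i\theta_j}$ obey a linear lattice equation to leading order, so the fundamental supermode of the block appears in the pulse timings. In the original units, the $j$th pulse is delayed by $-\ln\sin[\pi j/(M+1)]/(\gamma\sqrt{2g_0})$, and the central pulses lead.

These offsets do not vanish with the coupling. They arise because the outer lasers have one lasing neighbor and the inner ones have two. For three or more sites, the common-timing ansatz behind the discrete Rosanov equation therefore generically fails in the weak-coupling limit.

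The thresholds in the theorem are not explicit and depend on $N$. In particular, we have not shown that it covers the values $s=30$ and $\alpha,\beta=O(1)$ simulated in Ref. [7]. For such values only the results on synchronous dLBs apply, under their stated assumption. Snaking and transversely moving dLBs in the full model are not treated here.
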